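# Hyperbolic Random Graphs: The Hardness of Optimal Colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum clique, independent set and vertex cover can be solved in polynomial time on hyperbolic random graphs (HRGs). Baguley, Maus, Ruff and Skretas [STACS 2025] asked whether the same is true of colouring, or whether colouring is NP-complete.

We prove that it is NP-complete, and that hard instances lie very close to typical ones. Let $N=\Theta(n^{1-\alpha})$ be the size of the core of a threshold HRG, and let $3/4<\beta<1$. Computing the chromatic number stays NP-hard when only $N^{\beta}$ vertices are placed by an adversary and all others are random. Consequently, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm colours a purely random HRG optimally with failure probability $\exp(-N^\beta)$. Both statements persist if an additive error $N^{2\beta-1-\varepsilon}$ is allowed. For HRGs of positive temperature, the randomised Exponential Time Hypothesis already excludes failure probability $\exp(-\log^4 n)$.

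## 1 Introduction

The *hyperbolic random graph* of Krioukov et al. [14] places $n$ vertices at random in a hyperbolic disk of radius $R=2\log n+C$ and joins those at distance at most $R$. It is strongly clustered, and its degrees follow a power law with exponent $2\alpha+1\in(2,3)$ [11]. This makes it a standard model for explaining why hard problems are often easy on real networks. Indeed, maximum clique [3], vertex cover [2] and independent set [4] all have polynomial-time algorithms on HRGs. The last of these works for every placement of the vertices.

For colouring, only approximations are known. Baguley, Maus, Ruff and Skretas [1] compared the chromatic number $\chi(G)$ with the size $\sigma(G)=\Theta(n^{1-\alpha})$ of the *core*, the clique of vertices within distance $R/2$ of the centre. They obtained a linear-time $((4/3)^\alpha+o(1))$-approximation, and asked whether optimal colouring of HRGs is polynomial or NP-complete. Later work [15, 17] studies distributed algorithms that use spare colours. We know of no hardness result. The question as posed has the following answer.

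**Theorem** (Simplified version of Theorem 9). *Colouring is NP-complete on the graphs that the threshold HRG model can produce.*

A worst-case statement says little about a random graph, since the hard instances might look nothing like a typical sample. Our main result is that they can agree with a typical sample in all but a polynomially small fraction of the core. Write $N$ for the asymptotic size of the core.

**Theorem** (Simplified version of Theorem 11). *Let $\beta>3/4$ and assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. No polynomial-time algorithm computes the chromatic number of a threshold HRG in which an adversary has placed $N^\beta$ vertices. No polynomial-time algorithm computes the chromatic number of an unmodified threshold HRG with probability $1-\exp(-N^\beta)$.*

For every $\alpha$, fewer than $n^{3/8}$ adversarial vertices suffice. They change the core size, clique number, degeneracy and chromatic number by a factor of only $1+o(1)$. The theorem also limits how an exact algorithm could be analysed. Its correctness cannot rest solely on properties that fail with probability $\exp(-N^\beta)$, such as Chernoff estimates with constant relative error for regions as heavy as the core.

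In the variant of the model with a temperature parameter, a much shorter argument gives more.

**Theorem** (Simplified version of Theorem 12). *Under the randomised Exponential Time Hypothesis, no polynomial-time algorithm computes the chromatic number of an HRG of temperature $T\in(0,1)$ with probability $1-\exp(-\log^4 n)$.*

These results do not exclude an algorithm that is optimal with probability $1-o(1)$, or even $1-n^{-\omega(1)}$. That question remains open. A non-adaptive reduction from an NP-complete problem that tolerates inverse-polynomial failure probability would collapse the polynomial hierarchy [6].

**Outline.** Section 1.1 describes the proof and Section 2 fixes notation. Section 3 constructs a dual certificate for the chromatic number. Section 4 uses it to locate a bottleneck in the disk, and Section 5 places an NP-hard instance there. Section 6 treats positive temperature.

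### 1.1 Discussion of our Results and Techniques

Semi-random colouring goes back to Blum and Spencer [5], and hardness through small embedded instances appears in [8, 9]. The difficulty here is that the embedded instance cannot be separated from the rest of the graph. It is far smaller than the core, so the surrounding colour classes might simply absorb its vertices.

**Prices (Proposition 4).** We give each vertex a *price*, depending only on its radius, so that every independent set costs at most one. The total price is then a lower bound on $\chi(G)$, and we show that it is accurate to within $O(\sqrt N\log^2 n)$. McDiarmid and Müller [18] used such weight functions for Euclidean random geometric graphs. Our error bound uses a simple form of the matching estimates of Leighton and Shor [16].

**Finding a bottleneck (Lemma 7).** We never solve the linear program that defines the prices. Instead, Jensen's inequality shows that contracting all radii towards $R/2$ raises the total price. Hence some independent set costs more than one after the contraction. In a minimal part responsible for this excess, the pairs at distance almost exactly $R$ must contain a cycle, because a forest of such pairs can be loosened by rotations.

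**The reduction (Lemma 8 and Proposition 10).** Along such a cycle, adjacency is locally a system of linear inequalities that closes up on itself. As in the hardness proof for circular-arc graphs [10], closing up is what makes the problem hard. We use it to encode triangle partitions of tripartite graphs [7, 12]. For a no-instance, many colour classes must break the cycle, and by minimality each of them wastes a little price. The total waste exceeds the error of the price certificate.

## 2 Preliminaries

**The model.** Fix $\alpha\in(1/2,1)$ and $C$, both rational for the purposes of computation, and let $R=2\log n+C$. The $n$ vertices of $G\sim\mathcal G(n,\alpha,C)$ are drawn independently from a measure $\mu$. Under $\mu$, the angle $\varphi$ is uniform and the radius $r\in[0,R]$ has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Two vertices are adjacent if their hyperbolic distance $\mathrm{d_h}$ is at most $R$. Put
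$$N=ne^{-\alpha R/2}=e^{-\alpha C/2}n^{1-\alpha}=o(\sqrt n).$$
As in [1], *w.e.h.p.* means with probability $1-n^{-\omega(1)}$. We have $\sigma(G)=(1+o(1))N$ w.e.h.p.

Throughout, $n$ is large and constants may depend on $\alpha$ and $C$. Algorithms may be given the coordinates. Our reductions sample these to polynomially many bits, and we ignore the resulting exponentially small errors.

**Planar coordinates.** Represent the point $(r,\varphi)$ by the vector
$$u=e^{x}(\cos\theta,\sin\theta),\qquad x=\tfrac12(r-R/2),\quad \theta=\varphi/2,$$
with $u$ and $-u$ identified. We call $x=x(u)$ the *height* of $u$ and $\theta\in\mathbb R/\pi\mathbb Z$ its *direction*. We write $|u-v|$ for Euclidean distance and $\angle(u,v)\in[0,\pi/2]$ for the angle between directions. The *separation* of two points is
$$[u,v]=|\det(u,v)|=e^{x(u)+x(v)}\sin\angle(u,v).$$
This is essentially Penner's lambda length [19]. A set is *free* if all its pairs have separation at least $1$. Raising heights preserves freeness. For a function $\Phi$ of the height we write $\Phi(u)=\Phi(x(u))$ and $\Phi(J)=\sum_{u\in J}\Phi(u)$.

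**Lemma 1** (Adjacency). *Let $u,v$ have radii $r,r'$.*

1. *If $x(u)+x(v)\le0$, then $u$ and $v$ are adjacent.*
2. *If $r,r'\ge1$, then $\cosh \mathrm{d_h}(u,v)\ge e^R[u,v]^2/3$.*
3. *If both heights are bounded in absolute value by a constant, then $u$ and $v$ are adjacent exactly when $[u,v]$ is at most a threshold $1\pm O(n^{-2})$.*

*Proof.* In the first case $r+r'\le R$, so the triangle inequality applies. The other claims follow from the hyperbolic law of cosines, which reads
$$\cosh \mathrm{d_h}(u,v)=\cosh(r-r')+\tfrac12e^R(1-e^{-2r})(1-e^{-2r'})[u,v]^2.\qquad\square$$

Let $\nu$ be the measure $2\alpha Ne^{2\alpha x}\,dx\,d\theta/\pi$. On the disk, $n\mu$ has density $(1-e^{-2\alpha r})(1-e^{-\alpha R})^{-2}$ with respect to $\nu$. Below any constant height, the two measures therefore differ in total variation by $O(n^{1-2\alpha})=o(1)$.

The next lemma is the inner-degree argument of [1].

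**Lemma 2** (Outer vertices). *There is a constant integer $X\geq1$ such that w.e.h.p. every vertex of height at least $X$ has at most $N/2$ neighbours of smaller height.*

*Proof.* Consider a vertex of height $x\ge0$. By Lemma 1(2), a point of height $x'$ and radius at least $1$ is adjacent to it for an $O(e^{-x-x'})$ fraction of directions. The expected number of vertices of radius below $1$ is $o(1)$. So the expected number of neighbours of smaller height is
$$O(N)\int_{-\infty}^xe^{2\alpha x'}e^{-x-x'}dx'+o(1)=O\big(Ne^{-(2-2\alpha)x}\big)+o(1).\tag{1}$$
Choose $X$ so that this is at most $N/4$ for $x\ge X$, and apply Chernoff and union bounds. $\square$

The *window* is the set of points with $|x|\le X+3$. By Lemma 1, two non-adjacent points of height at most $X+3$ lie in the window and have separation at least $1-1/n$. Fix a constant $k$ such that every set of points of height at most $X+3$ with pairwise separation at least $1/2$ has at most $k$ elements. It exists because the angles in such a set are bounded away from zero.

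**Concentration.** Let $\Phi$ be a $[0,1]$-valued function of position that vanishes above height $X+3$. By Bernstein's inequality, w.e.h.p.
$$\Big|\sum_{v\in V}\Phi(v)-\int\Phi\,d\nu\Big|=O\Big(\Big(\int\Phi\,d\nu\Big)^{1/2}\log n+\log^2n\Big).\tag{2}$$
This remains true if $O(N)$ of the $n$ samples are omitted, since that changes the mean by $O(N^2/n)=o(1)$.

**Triangle partitions.** A tripartite graph is *uniform* if each vertex has equally many neighbours in the two other parts.

**Theorem 3** (Colbourn [7], building on Holyer [12]). *It is NP-complete to decide whether the edges of a uniform tripartite graph can be partitioned into triangles.*

## 3 Prices for the Chromatic Number

**Proposition 4** (Prices). *There are a constant $c_0>0$ and, for each large $n$, a non-increasing $O(\sqrt N)$-Lipschitz function $f:\mathbb R\to[0,1]$, equal to $1$ below $-X-1$ and to $0$ above $X$, with the following properties. Write $F=\int f\,d\nu$.*

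1. *If $J$ has pairwise separation at least $1-1/n$, then $f(J)\le1$. In particular this holds for every independent set.*
2. *$(1+c_0)N\le F=O(N)$.*
3. *W.e.h.p., $\chi(G)=F\pm O(\sqrt N\log^2n)$.*

*Proof.* Let $M$ be the power of two in $[\sqrt N,2\sqrt N)$, let $\eta=1/M$, and let $\mathcal T=\eta\mathbb Z\cap[-X,X)$. For $g\in\eta\mathbb Z$, let $\nu_g$ be the $\nu$-measure of the heights $[g,g+\eta)$. A *pattern* is the multiset of heights of a free set whose heights all lie in $\mathcal T$. Let $P(g)$ be the multiplicity of $g$ in the pattern $P$, and consider the linear program
$$\min\sum_Pz_P\quad\text{subject to}\quad\sum_PP(g)z_P\ge\nu_g\ \ (g\in\mathcal T),\qquad z\ge0.$$
Let $Z$ be its value plus $Ne^{-2\alpha X}$, the measure of the heights below $-X$.

*Definition of $f$.* Take an optimal dual solution $y\in[0,1]^{\mathcal T}$. Replacing $y_g$ by $\max_{g'\ge g}y_{g'}$ preserves feasibility, so we may assume that $y$ is non-increasing. Set $y_g=1$ for $g<-X$ and $y_g=0$ for $g\ge X$. A point of height below $-X$ forms no free pair with a point of height below $X$. Hence $y$ sums to at most $1$ on every free set with heights in $\eta\mathbb Z$, and $\sum_gy_g\nu_g=Z$.

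Let $f(g)=y_{g+2\eta}$ for $g\in\eta\mathbb Z$, and interpolate linearly. Given $J$ as in (1), raise each point of height in $[g,g+\eta)$ to height $g+2\eta$. The result is free, and its $y$-sum is at least $f(J)$. This proves (1); for independent sets, first discard the points above height $X$. Since $f\ge y_{g+3\eta}$ on $[g,g+\eta)$, we also have
$$F\ge e^{-6\alpha\eta}Z=Z-O(\sqrt N).$$

*Proof of (2).* Let $e^{2b}=2/\sqrt3$. Among any three directions, two are within $\pi/3$ of each other, so a free set has at most two points of height below $b$. It has only one if that point has height at most $-b$. Thus the vector equal to $1$ for $g\le-b$, to $1/2$ for $|g|<b$, and to $0$ otherwise is dual feasible. It gives $Z\ge N\cosh(2\alpha b)-O(\sqrt N)$. The bound $F=O(N)$ is immediate.

*Proof of (3).* The lower bound follows from property (1) and the concentration bound. For the upper bound, take an optimal basic solution $z$, which has at most $|\mathcal T|=O(\sqrt N)$ non-zero entries. For each $P$, take $\lceil z_P\rceil$ copies of a free set realising $P$, and rotate each copy independently and uniformly. Delete points independently so that the expected number remaining at height $g$ is exactly $\nu_g$. Call the remaining points *slots*.

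Let $B=8Xe^{2X}$. A slot $w$ *hosts* a vertex $v$ of height in $[-X,X)$ if
$$x(v)\ge x(w)+\eta+B\angle(v,w).$$
Suppose that distinct slots $w,w'$ of one copy host $v,v'$, and put $\delta=\angle(v,w)+\angle(v',w')$. Then $e^{2X}\delta\le1/2$ and $\sin\angle(w,w')\ge e^{-2X}$. Therefore
$$[v,v']\ge e^{2\eta+B\delta}(1-e^{2X}\delta)\,[w,w']\ge e^{2\eta},$$
so $v$ and $v'$ are non-adjacent.

We claim that all but $O(\sqrt N\log^2n)$ of these vertices can be matched to distinct hosts. Divide $[-X,X)\times[0,\pi)$ into $2X$ boxes of height $1$, and subdivide dyadically through levels $j=0,\dots,\log_2M$. A box of level $j$ has measure $\Theta(4^{-j}N)$, which is also its expected number of slots. Each copy contributes at most $k$ slots, so Bernstein's inequality applies to slots as well as vertices. W.e.h.p., the numbers of slots and vertices in every box of level $j$ differ by $O(2^{-j}\sqrt N\log n+\log^2n)$, and every finest box contains $O(\log^2n)$ vertices.

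For a non-empty set $S$ of these vertices, define the $B$-Lipschitz function
$$\psi(\theta)=\max_{v\in S}\big(x(v)-B\angle(\theta,v)\big).$$
The set $S$ lies on or below the graph of $\psi$, and every slot below the graph of $\psi-\eta$ hosts a vertex of $S$. Let $U$ be the union of the finest boxes below the latter graph. A $B$-Lipschitz graph meets $O(2^j)$ boxes of level $j$. Hence $U$ is a disjoint union of dyadic boxes, $O(2^j)$ of them of level $j$, and $S\setminus U$ lies in $O(M)$ finest boxes. Summing the errors shows that $S$ has at least $|S|-O(\sqrt N\log^2n)$ hosts. The defect form of Hall's theorem proves the claim.

Use one colour for each copy, and a private colour for each vertex that is unmatched or has height below $-X$. This needs at most $Z+O(\sqrt N\log^2n)$ colours. By Lemma 2, the colouring extends greedily to the other vertices in order of increasing height. $\square$

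## 4 Locating a Bottleneck

Fix $\beta'\in(3/4,1)$ and put $\tau=N^{\beta'-1}$. We study what happens when all heights are multiplied by $1-\tau$.

### 4.1 Forests and Cycles of Contacts

**Lemma 5** (Loosen or close). *There is a constant $\Lambda$ with the following property. For every free set $A$ with heights in $[-X-1,X+1]$ there are points $u'$, one for each $u\in A$, such that $|u'-u|\le\Lambda\tau$ and one of the following holds.*

* *(a) The points $u'$ form a free set, and $x(u')=(1-\tau)x(u)$.*
* *(b) There are distinct $u_1,\dots,u_\ell\in A$ with $\ell\ge3$ such that $[u_i',u_{i+1}']=1$ for all $i\in\mathbb Z/\ell\mathbb Z$. All other pairs of the points $u'$ have separation at least $1+\tau$.*

*Proof.* Two points whose heights sum to $t\ge0$ form a free pair exactly when their angle is at least $\vartheta(t)=\arcsin(e^{-t})$. Since $|\vartheta'(t)|\le(2t)^{-1/2}$, for $t\le2X+2$ we have
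$$\vartheta((1-\tau)t)-\vartheta(t)\le\tau\sqrt t\le b\tau,\qquad b:=\sqrt{2X+2}.$$
Choose $t_0\ge\tau$ with $t_0=O(\tau)$ so that multiplying heights by $1-\tau$ and rotating each point by at most $kb\tau$ changes each separation by at most $t_0$. Let $K_t$ be the graph on $A$ whose edges are the pairs of separation at most $1+t$.

Suppose that $K_{t_0}$ is a forest. Multiply the heights by $1-\tau$, root each tree, and process it from the root downwards. Rotate each child, together with its subtree, by at most $b\tau$, so that it forms a free pair with its parent. This is possible because the required angle is at most $\pi/2$. Each point turns by at most $kb\tau$ in total, so the non-edges also remain free. This gives (a).

Now suppose that $K_{t_0}$ contains a cycle, and let $B'$ be a large constant. By the pigeonhole principle, there is $t=(B')^it_0$ with $0\le i<k^2$ such that no pair has separation in $(1+t,1+B't]$. Let $u_1,\dots,u_\ell$ be a shortest cycle of $K_t$. It has no chords.

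Keep $u_1$ fixed, and successively rescale $u_2,\dots,u_{\ell-1}$ so that each has separation $1$ from its predecessor. Then determine $u'_\ell$ from the two linear equations that give it separation $1$ from $u'_{\ell-1}$ and $u_1'$, keeping the signs of the determinants. This system has determinant of absolute value $[u'_{\ell-1},u'_1]\ge1/2$. Every point has therefore moved by $O(t)$, with a constant independent of $B'$.

Finally, multiply the points outside the cycle by $1+B't$. If $B'$ is large enough, all pairs other than the cycle edges now have separation at least $1+t$. This gives (b). $\square$

Put $\lambda=(\Lambda+2)e^{X+3}$. If $|x(u)|\le X+1$, if $|w-u|\le(\Lambda+1)\tau$, and if $v$ is in the window, then
$$x(w)\le x(u)+\lambda\tau\qquad\text{and}\qquad\big|[w,v]-[u,v]\big|\le(\lambda-1)\tau.\tag{3}$$

### 4.2 A Minimal Overpriced Set

Define
$$p(x)=f((1-\tau)x),\qquad s(x)=p(x)-f(x+\lambda\tau).$$
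Then $s\ge0$: for $x\ge-\lambda$ this follows from monotonicity, and for $x<-\lambda$ we have $p(x)=1$.

**Lemma 6** (An overpriced set). *There are a constant $c_1>0$ and a free set $I$ with heights in $[-X-1,X+1]$ such that*
$$\gamma_0:=p(I)-1\ge c_1\big(\tau+s(I)\big).$$

*Proof.* Write $f(x)=\mathbb P(\xi>x)$ for a random variable $\xi$, so that $F=N\,\mathbb E e^{2\alpha\xi}$. Jensen's inequality and Proposition 4(2) give
$$\int p\,d\nu=N\,\mathbb Ee^{2\alpha\xi/(1-\tau)}\ge N(F/N)^{1/(1-\tau)}\ge F\big(1+\tau\log(1+c_0)\big).$$
On the other hand, $p(x)\le f(x-(X+2)\tau)$. Shifting $f$ by $O(\tau)$ multiplies its integral by $1+O(\tau)$, so $\int s\,d\nu=O(\tau F)$. Hence there are small constants $\zeta,c>0$ such that $\Phi=p-\zeta s$ satisfies
$$\int\Phi\,d\nu\ge(1+c\tau)F.$$
The function $\Phi$ takes values in $[0,1]$ and vanishes above $X+1/2$.

Take a graph $G$ that satisfies Proposition 4(3), and (2) for the function $\Phi(x+1/n)$. Since $\tau F\gg\sqrt N\log^2n$, some class of an optimal colouring of $G$ has
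$$\sum_v\Phi(x(v)+1/n)\ge1+c\tau/2.$$
Discard its vertices of height above $X+1/2$. At least two remain, so by Lemma 1 their heights exceed $-X-1/2$ and their separations are at least $1-1/n$. Raising every height by $1/n$ gives a free set $I$ with $p(I)-\zeta s(I)\ge1+c\tau/2$. $\square$

A *completion* of $A\subseteq I$ is a set $Q$ of points of height at most $X$ such that
$$[v,v']\ge1-1/n\quad(v\ne v'\in Q),\qquad[u,v]\ge1+\lambda\tau\quad(u\in A,\ v\in Q).$$
The *excess* of $A$ is
$$\gamma(A)=\sup_Q\big(p(A)+f(Q)-1\big),$$
where $Q$ ranges over the completions of $A$. If $A\ne\emptyset$, every completion has at most $k$ points, all with heights in $[-X-1,X]$. The supremum is then attained, by compactness.

**Lemma 7** (Bottleneck). *For every $\rho\in(0,1)$ there is a set $A\subseteq I$ such that*

1. *$\gamma(A)\ge\rho^k\gamma_0$;*
2. *$\gamma(A')\le\rho\,\gamma(A)$ for every proper subset $A'$ of $A$;*
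3. *alternative (b) of Lemma 5 holds for $A$.*

*Proof.* The empty completion shows that $\gamma(I)\ge\gamma_0$. Choose $A$ inclusion-minimal subject to $\gamma(A)\ge\rho^{|I|-|A|}\gamma_0$. This gives the first two claims.

Suppose that alternative (a) held, and let $Q$ be any completion of $A$. By (3), the points $u'$ together with $Q$ have pairwise separation at least $1-1/n$. Their total price is $p(A)+f(Q)$, which is at most $1$ by Proposition 4(1). Hence $\gamma(A)\le0$, a contradiction. $\square$

## 5 Hardness of Colouring Hyperbolic Random Graphs

Let $H$ be a uniform tripartite graph without isolated vertices, with parts $V_1,V_2,V_3$. It has the same number $q$ of edges between any two parts, so each part has at most $q$ vertices.

### 5.1 The Gadget

A *frame* consists of integers $3\le\ell\le a\le k$ and points $w_1,\dots,w_a\in n^{-2}\mathbb Z^2$ with heights in $[-X-2,X+2]$, such that

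* $\big|[w_i,w_{i+1}]-1\big|\le n^{-7/4}$ for $i\in\mathbb Z/\ell\mathbb Z$;
* all other pairs have separation at least $1+1/n$.

There are polynomially many frames, and they can be listed in polynomial time.

**Lemma 8** (Gadget). *Let $D\geq1$ and $m=qD\le N$. Given a frame, one can compute in polynomial time $m$ target points of each type $i\in\{1,\dots,a\}$. Targets of type $i$ are within distance $o(1/n)$ of $w_i$, and equal $w_i$ if $i>\ell$. If a vertex is placed within distance $n^{-2}$ of each target, the resulting graph has the following properties.*

1. *The vertices of each type form a clique.*
2. *If $H$ has a triangle partition, the graph is $m$-colourable.*
3. *Otherwise, it has at most $m-D$ disjoint independent sets that each contain all the types $1,\dots,\ell$.*

*Proof.* Take $D$ disjoint copies of $H$. Within each part, give the vertices of the $d$-th copy distinct integer *levels* in $((d-1)q,dq]$. Each target of type $i\le\ell$ has a pair $(\mathrm{in},\mathrm{out})$ of levels. In every copy, writing $v_j$ for the level of a vertex in $V_j$, we create the following targets.

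| Type | One target for each edge | $(\mathrm{in},\mathrm{out})$ |
|---|---|---|
| $1$ | $v_1v_2$ | $(v_1,v_2)$ |
| $2$ | $v_2v_3$ | $(v_2,v_3)$ |
| $3$ | $v_3v_1$ | $(v_3,v_1)$ |
| each of $4,\dots,\ell$ | $v_1v_2$ | $(v_1,v_1)$ |

Let $h=n^{-3/2}$ and let $\epsilon_i$ be the sign of $\det(w_i,w_{i+1})$, with indices modulo $\ell$. A target of type $i$ is placed at $w_i+\delta$, where
$$\epsilon_{i-1}\det(w_{i-1},\delta)=(\mathrm{in}+\tfrac12)h,\qquad\epsilon_i\det(\delta,w_{i+1})=-\mathrm{out}\cdot h.$$
The determinant of this system has absolute value $[w_{i-1},w_{i+1}]\ge1/2$. Hence $|\delta|=O(mh)=o(1/n)$.

By Lemma 1(3), vertices of the same type are adjacent, and vertices of distinct types that are not consecutive on the cycle are non-adjacent. For $v$ of type $i$ and $v'$ of the next type on the cycle, bilinearity gives
$$[v,v']=1+\big(\mathrm{in}(v')-\mathrm{out}(v)+\tfrac12\big)h+O(n^{-7/4}).$$
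So $v$ and $v'$ are non-adjacent exactly when $\mathrm{out}(v)\le\mathrm{in}(v')$.

A triangle partition now yields $m$ independent sets covering the gadget. For each triangle of each copy, take the vertices of types $1,\dots,\ell$ belonging to its edges, and one unused vertex of each remaining type.

Conversely, consider an independent set containing the types $1,\dots,\ell$. The copy index cannot decrease along the cycle, so these $\ell$ vertices belong to a single copy. Suppose that some copy contains $q$ disjoint such sets. They use all its vertices of these types. By uniformity, the out-levels of type $i$ and the in-levels of the next type have the same sum in that copy. Every inequality $\mathrm{out}\le\mathrm{in}$ is therefore an equality. The vertices of types $1,2,3$ in each set then describe a triangle, and these triangles partition $H$. So if $H$ has no triangle partition, each copy contributes at most $q-1$ sets. $\square$

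**Theorem 9** (NP-completeness). *Given an integer $c$ and a graph $G$ that has positive probability under $\mathcal G(n,\alpha,C)$, together with coordinates, it is NP-complete to decide whether $\chi(G)\le c$.*

*Proof.* Membership in NP is clear. Given $H$, choose a sufficiently large $n$, polynomial in $q$, with $N\ge q$. Apply Lemma 8 with $D=1$ to the frame $(1,0),(0,1),(1,1)$. Place the other $n-3q$ vertices at radius at most $1$, where they are adjacent to all vertices. This graph has positive probability. Its chromatic number is at most $n-2q$ exactly when $H$ has a triangle partition. $\square$

### 5.2 The Gadget inside a Random Graph

Set
$$\rho=\frac1{2kq},\qquad D=\big\lceil\rho^{-k}N\tau\log n\big\rceil,\qquad m=qD,$$
and assume that $m\le N$. For a frame $U$, let $G_U$ be the following random graph on $n$ vertices. Its first $am$ vertices are drawn from $\mu$ conditioned on the Euclidean discs of radius $n^{-2}$ around the targets. The other vertices, which we call the *bulk*, are drawn from $\mu$.

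**Proposition 10** (Gap).

1. *If $H$ has a triangle partition, then for every frame $U$, w.e.h.p. $\chi(G_U)\le F+m+O(\sqrt N\log^2n)$.*
2. *Otherwise there is a frame $U$ such that w.e.h.p. $\chi(G_U)\ge F+m+N\tau^2$.*

*Proof.* For the first claim, colour the bulk and the gadget separately. The bulk is an induced subgraph of an HRG, so Proposition 4(3) and Lemma 8(2) apply.

For the second claim, take $A$ from Lemma 7, put $\gamma=\gamma(A)$, and let $Q$ be a completion attaining $\gamma$. Consider the points $u'$ of Lemma 5(b) for $u\in A$, and the points $(1+2/n)v$ for $v\in Q$. The cycle edges have separation $1$. By (3) and the definition of a completion, all other pairs have separation at least $1+2/n$. Rounding these points to the grid therefore gives a frame $U$. Each gadget vertex *comes from* a point of $A$ or of $Q$. One that comes from $u\in A$ lies within distance $(\Lambda+1)\tau$ of $u$.

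*The total weight.* Give weight $p(u)$ to each vertex that comes from $u\in A$. Give every other vertex $v$ its price $f(v)$. A vertex that comes from $Q$ has moved by $O(1/n)$, so its price has changed by $O(\sqrt N/n)$. These changes sum to $o(1)$. Applying (2) to the bulk, the total weight $W$ satisfies w.e.h.p.
$$W\ge F+m(1+\gamma)-O(\sqrt N\log n).\tag{4}$$

Call a bulk vertex $v$ *close* if it lies in the window and $\big|[u,v]-1\big|\le\lambda\tau$ for some $u\in A$. This condition confines $v$ to $O(1)$ Euclidean strips of width $O(\tau)$. In the window, $\nu$ has density $O(N)$ with respect to Euclidean area. By (2), w.e.h.p. there are $O(N\tau)$ close vertices.

*The weight of a colour class.* Consider a class $J$ of an optimal colouring of $G_U$. Let $A'\subseteq A$ be the set of points from which some vertex of $J$ comes. By Lemma 8(1), each point of $A'$ contributes exactly one vertex. There are three cases.

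* **$A'=\emptyset$.** The weight of $J$ is $f(J)\le1$.
* **$J$ contains a close vertex.** By (3), a vertex that comes from $u\in A$ has weight at most $s(u)$ above its price. So $J$ has weight at most $f(J)+s(I)\le1+\gamma_0/c_1$.
* **$A'\ne\emptyset$ and $J$ contains no close vertex.** We show that $J$ has weight at most $1+\gamma(A')$.

In the last case, let $Q'$ consist of the vertices of $J$ that have height at most $X$ and do not come from $A$. It suffices to check that $Q'$ is a completion of $A'$. Its points lie in the window and have pairwise separation at least $1-1/n$. Let $u\in A'$ and $v\in Q'$. If $v$ comes from $Q$, then
$$[u,v]\ge(1+2/n)(1+\lambda\tau)-O(n^{-2})\ge1+\lambda\tau.$$
If $v$ is in the bulk, it is non-adjacent to a vertex that comes from $u$, so (3) gives $[u,v]\ge1-\lambda\tau$. Since $v$ is not close, $[u,v]\ge1+\lambda\tau$. This completes the check.

*Counting classes.* By Lemma 8(3), at most $m-D$ classes have $A'=A$. At most $km$ classes have $A'\ne\emptyset$, and $\gamma(A')\le\rho\gamma$ whenever $A'\ne A$. Hence
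$$W\le\chi(G_U)+(m-D)\gamma+km\rho\gamma+O(N\tau\gamma_0).$$
Since $km\rho=D/2$, comparison with (4) gives
$$\chi(G_U)\ge F+m+\tfrac12D\gamma-O(N\tau\gamma_0)-O(\sqrt N\log n).$$
Finally, $D\gamma\ge N\tau\gamma_0\log n$, $\gamma_0\ge c_1\tau$, and $N\tau^2=N^{2\beta'-1}\gg\sqrt N\log^2n$. The claim follows. $\square$

### 5.3 The Main Theorem

**Theorem 11** (Hardness near typical instances). *Fix $\alpha\in(1/2,1)$, $C$, $\beta\in(3/4,1)$ and $\varepsilon>0$. Call a number* accurate *for $G$ if it is within $N^{2\beta-1-\varepsilon}$ of $\chi(G)$. Suppose that a randomised polynomial-time algorithm has one of the following properties for all large $n$.*

1. *For every placement of at most $N^\beta$ vertices, with the others drawn from $\mu$, its output is accurate with probability at least $2/3$.*
2. *For $G\sim\mathcal G(n,\alpha,C)$, its output is accurate with probability at least $1-\exp(-N^\beta)$.*

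*Then $\mathrm{NP}\subseteq\mathrm{BPP}$. In particular, this holds if the algorithm finds an optimal colouring with the stated probability.*

*Proof.* Choose a rational $\beta'\in(3/4,\beta)$ with $2\beta'>2\beta-\varepsilon$. Given $H$ with $q$ large, take $n=q^K$ for a constant $K$. Since $m=O(q^{k+1}N^{\beta'}\log n)$, a sufficiently large $K$ ensures that
$$km\log^2n\le N^\beta.$$

We first check that, for every frame $U$, the algorithm is accurate on $G_U$ with probability at least $2/3$. Under the first hypothesis this is immediate. For the second, note that each target disc has $\mu$-measure at least $n^{-5}$. The law of the positions in $G_U$ therefore has density at most $n^{5km}$ with respect to $\mu^{\otimes n}$. So the algorithm fails on $G_U$ with probability at most
$$n^{5km}\exp(-N^\beta)=o(1).$$

Let $\hat\chi_0$ be the median of the outputs on $n$ independent samples from $\mathcal G(n,\alpha,C)$. For each frame $U$, let $\hat\chi_U$ be the median of the outputs on $n$ independent samples of $G_U$. Accept $H$ if and only if
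$$\hat\chi_U\le\hat\chi_0+m+\tfrac12N\tau^2\qquad\text{for every frame }U.$$
This takes polynomial time, and it does not require computing $f$ or the bottleneck.

Both $N^{2\beta-1-\varepsilon}$ and $\sqrt N\log^2n$ are $o(N\tau^2)$. By Chernoff and union bounds, with probability $1-o(1)$ we have $\hat\chi_0=F\pm o(N\tau^2)$, and the medians $\hat\chi_U$ obey the bounds of Proposition 10 up to $o(N\tau^2)$. The procedure then accepts exactly when $H$ has a triangle partition. Theorem 3 completes the proof. $\square$

## 6 Positive Temperature

At temperature $T\in(0,1)$, the positions are drawn as before, and each pair is joined independently with probability $\big(1+e^{(\mathrm{d_h}-R)/(2T)}\big)^{-1}$ [14]. Non-edges are now possible near the centre, where an instance can be separated from the rest of the graph.

**Theorem 12** (Positive temperature). *Fix $T\in(0,1)$. Suppose that a randomised polynomial-time algorithm computes the chromatic number of an HRG of temperature $T$ with probability at least $1-\exp(-\log^4n)$. Then the chromatic number of every $L$-vertex graph can be computed in randomised time $2^{O(L^{4/5})}$. By [13], this contradicts the randomised Exponential Time Hypothesis.*

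*Proof.* Given an $L$-vertex graph $H$, let $n=\lceil\exp(L^{4/5})\rceil$. Draw the first $L$ vertices from $\mu$ conditioned on radius at most $1$, and make them induce $H$. Sample all other positions and edges from the model, and call the result $G_H$. Each imposed condition has probability at least $n^{-O(1)}$. So the algorithm fails on $G_H$ with probability at most $n^{O(L^2)}\exp(-\log^4n)=o(1)$.

Let $\delta=(\alpha-1/2)/4$, and let $S$ be the set of unplanted vertices of height at most $\delta\log n$. We claim that, with probability $1-o(1)$,
$$\chi(G_H)=\chi(G_H[S])+\chi(H).\tag{5}$$

By the triangle inequality, points of heights $x,x'$ are non-adjacent with probability at most $e^{(x+x')/T}$. The planted vertices have height at most $-\frac12\log n+O(1)$. The expected number of non-edges between them and $S$ is thus
$$O\big(L\cdot Nn^{2\alpha\delta}\cdot n^{\delta-1/2}\big)=o(1).$$
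So with probability $1-o(1)$, the planted vertices and $S$ together need exactly the number of colours in (5).

It remains to colour the other vertices. By Lemma 1(2), points of radius at least $1$ are joined with probability $O(\min\{1,[u,v]^{-1/T}\})$. Since $T<1$, this averages to $O(e^{-x-x'})$ over directions, so the estimate (1) still holds. Hence w.e.h.p. every remaining vertex has $O(Nn^{-2(1-\alpha)\delta})$ neighbours of smaller height.

On the other hand, w.e.h.p. there are $\Theta(Nn^{-\alpha(1-\alpha)\delta})$ vertices in $S$ of height at most $-\frac12(1-\alpha)\delta\log n$. Each pair of them is non-adjacent with probability $n^{-\Omega(1)}$. By a union bound, their independence number is bounded by a constant with probability $1-o(1)$. Thus $\chi(G_H[S])=\Omega(Nn^{-\alpha(1-\alpha)\delta})$, which leaves enough colours to extend the colouring greedily. This proves (5).

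Run the algorithm on $G_H$ and on $G_{K_L}$, using the same unplanted part in both. With probability $1-o(1)$, the outputs differ by $L-\chi(H)$. $\square$

## 7 Conclusion

Colouring behaves differently from clique, independent set and vertex cover on hyperbolic random graphs. It is NP-complete, and it remains hard when all but $N^{3/4+\varepsilon}$ vertices are random. Three questions remain.

* Can a threshold HRG be coloured optimally in polynomial time with probability $1-o(1)$?
* Can the exponent $3/4$ be made arbitrarily small? It arises because the gap $N\tau^2$ must exceed the error in Proposition 4, while the gadget must outnumber the $O(N\tau)$ close vertices.
* Does the analogue of Theorem 11 hold for threshold geometric inhomogeneous random graphs in every dimension?
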